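\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[Touchdown rate for fourth order MEMS equations]{Touchdown rate and a priori estimates\\ for fourth order parabolic MEMS equations\\ up to the energy critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every touchdown for the plate equation $u_t+\Delta^2u=-\lambda u^{-p}$ in a smooth bounded planar domain occurs at the self-similar rate $(T-t)^{1/(p+1)}$, provided $p\ge3$. This range contains the Casimir force and the energy critical van der Waals force. For beams the same is true if $p\ge5/3$, which includes the Coulomb force. No symmetry, monotonicity or scale invariance is assumed.

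We also obtain two-sided space-time estimates, a priori bounds of global solutions and the continuity of the touchdown time. For all $p>1$ we show that solutions have a continuous final profile and do not touch down at the boundary. The proofs rely on localized energy estimates and a quantitative elliptic Liouville property.
\end{abstract}

\maketitle

\section{Introduction}

We study the singularities of positive solutions of the problem
\begin{equation}\label{P}
\left.\begin{aligned}
u_t+\Delta^2u-\tau\Delta u&=-f(x,u)&&\text{in }\Omega\times(0,T),\\
u=1,\quad \mathsf Bu&=0&&\text{on }\partial\Omega\times(0,T),\\
u(\cdot,0)&=u_0&&\text{in }\Omega,
\end{aligned}\ \right\}
\end{equation}
where $\Omega\subset\R^n$ is a smooth bounded domain, $n\in\{1,2\}$, $\tau\ge0$, and either $\mathsf Bu=\partial_\nu u$ (clamped edge) or $\mathsf Bu=\Delta u$ (hinged edge). The function $f(x,u)$ is comparable to $u^{-p}$, $p>1$, for small $u$.

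Problem \eqref{P} describes the damping dominated motion of an elastic beam or plate in a micro- or nanoelectromechanical system (MEMS), and $u$ is the distance to the ground electrode. The exponents $p=2,3,4$ correspond to the Coulomb, van der Waals and Casimir forces, see \cite{PB,EGG,LW17,LP}. If the maximal existence time $T$ is finite, then
\begin{equation}\label{liminf}
\liminf_{t\to T}\ \min_{\overline\Omega}u(\cdot,t)=0,
\end{equation}
and one speaks of touchdown or quenching.

Consider first the second order equation $u_t-\Delta u=-\lambda u^{-p}$. In this case the estimate
\begin{equation}\label{rate}
c(T-t)^{1/(p+1)}\le\min_{\overline\Omega}u(\cdot,t)\le C(T-t)^{1/(p+1)}
\end{equation}
is classical for several classes of solutions, see \cite{G90,FH,EGG}. The upper bound follows by evaluating the equation at a minimum point. The lower bound, called the type~I estimate, is obtained from the maximum principle, typically under a monotonicity assumption.

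Neither argument applies to \eqref{P}. For the Coulomb force, well-posedness, \eqref{liminf} and the occurrence of touchdown in a ball were proved in \cite{LW14}, where it is pointed out that these results give no information on the behavior near $T$. That behavior was investigated by formal asymptotics and numerical computations in \cite{LL,LLS}. These works predict self-similar touchdown at the rate \eqref{rate}, possibly at several points or along a circle. As far as we know, neither inequality in \eqref{rate} has been proved for general solutions of \eqref{P}.

Our aim is to prove \eqref{rate} for all solutions whenever
\[
p\ge p_c:=\frac{4+n}{4-n}=\begin{cases}5/3&\text{if }n=1,\\ 3&\text{if }n=2,\end{cases}
\]
see Theorem~\ref{thmRate}. At $p=p_c$ the energy is invariant under the natural scaling of the equation, so this is the whole energy subcritical and critical range. The endpoint is not a routine extension: the energy critical heat equation, for instance, has type~II singularities \cite{Sch}. The main part of the proof is a local estimate, Theorem~\ref{thmLoc}, which involves no boundary conditions. The boundary is handled by Theorem~\ref{thmAll}, which is valid for all $p>1$.

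The plate with the Coulomb force alone ($n=p=2$) is energy supercritical. Theorem~\ref{thmAll} applies to it, and we obtain the rate for radial solutions away from the center (Example~\ref{exRing}), but we do not settle \eqref{rate} in that case.

\begin{remark}
(i) The idea of converting an $L^2$ bound of $u_t$ into a pointwise bound by means of an elliptic nonexistence theorem goes back to Giga and Kohn \cite{GK}. It was developed by Quittner \cite{Q21} and, for nonlinearities without scale invariance, by Quittner and Souplet \cite{QS}. We use it in Step~5 of Section~\ref{secLoc}. Bounding the energy from below by a superlinear differential inequality is also a classical device, cf.\ \cite{Lev,GK}.

(ii) In \cite{GK,Q21,QS} the bound of $u_t$ comes from the Gaussian weighted energy, which has no known analogue for $\Delta^2$. We use cut-off functions and an iteration of Campanato type \cite{Cam}. The energy flux then contains $\nabla\Delta u$, and there are two difficulties. First, the force $f(x,u)$ may be close to a point load, for which $\nabla\Delta u\notin L^2$ if $n=2$. This causes a logarithmic loss, which we compensate by working in logarithmically short cylinders. Second, rescaling gains nothing if $p=p_c$. We obtain the gain from a long string of consecutive time scales with little dissipation, see Lemma~\ref{lemKey}.
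\end{remark}

\section{Touchdown rate and a priori estimates}

In problem \eqref{P} we assume that $f\in C^1(\overline\Omega\times(0,\infty))$ and
\begin{equation}\label{F}
\Lambda^{-1}s^{-p}\le f(x,s)\le\Lambda(s^{-p}+s^{-p_0}),\qquad\text{where }\Lambda\ge1,\quad 1<p_0\le p.
\end{equation}
The initial data satisfy $\min u_0>0$, and $u_0-1$ belongs to $H^2_0(\Omega)$ in the clamped case and to $H^2\cap H^1_0(\Omega)$ in the hinged case. Then there is a unique maximal positive solution
\[
u\in C([0,T),H^2)\cap C((0,T),H^4)\cap C^1((0,T),L^2).
\]
It depends continuously on the data and satisfies \eqref{liminf} if $T<\infty$. These facts follow from the usual contraction argument, since $H^2\subset C(\overline\Omega)$; cf.\ \cite[Theorem~1.4]{LW14}. The energy
\[
E(t):=\int_\Omega\Bigl(\frac12|\Delta u|^2+\frac\tau2|\nabla u|^2-F(x,u)\Bigr)dx,\qquad F(x,s):=\int_s^\infty f(x,\xi)\,d\xi,
\]
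satisfies $E'=-\int_\Omega u_t^2$. Set $d(x):=\dist(x,\partial\Omega)$. In the next two theorems we assume
\[
\|u_0\|_{H^2}\le M,\qquad 0<\delta<T\le\infty,
\]
and the constants $c,C>0$ depend only on $\Omega,\tau,p,p_0,\Lambda,M,\delta$.

\begin{theorem}\label{thmRate}
Assume \eqref{F} with $p\ge p_c$.

(i) For all $x\in\overline\Omega$ and $t\in[\delta,T)$ we have
\begin{equation}\label{lower}
c\min(1,T-t)^{1/(p+1)}\le u(x,t)\le C.
\end{equation}

(ii) Let $T<\infty$. Then $u$ extends continuously to $\overline\Omega\times[0,T]$, the touchdown set $\Sigma:=\{x:u(x,T)=0\}$ is a nonempty compact subset of $\Omega$, and
\begin{equation}\label{twosided}
c\le\frac{u(x,t)}{u(x,T)+(T-t)^{1/(p+1)}}\le C,\qquad x\in\overline\Omega,\quad\max(\delta,T-1)\le t<T.
\end{equation}
In particular, \eqref{rate} is true for these $t$. Moreover, $u(x,T)\le C\dist(x,\Sigma)^{4/(p+1)}$.
\end{theorem}

\begin{theorem}\label{thmAll}
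Assume \eqref{F} with any $p>1$ and set $\kappa:=1/(12p)$. Then
\begin{equation}\label{holder}
|u(x,t)-1|\le Cd(x)^\kappa,\qquad|u(x,t)-u(x,s)|\le C|t-s|^{\kappa/4}
\end{equation}
for all $x\in\overline\Omega$ and $s,t\in[\delta,T)$. Consequently, if $T<\infty$, then $u$ extends continuously to $\overline\Omega\times[0,T]$ and $\Sigma$ is a nonempty compact subset of $\Omega$.
\end{theorem}

If $T=\infty$, then \eqref{lower} is an a priori bound which keeps global solutions away from the ground electrode. Theorem~\ref{thmRate} also has the following consequences.

\begin{corollary}\label{cor}
Assume \eqref{F} with $p\ge p_c$.

(i) If $T<\infty$, then $E(t)\to-\infty$ as $t\to T$.

(ii) The maximal existence time $T\in(0,\infty]$ of problem \eqref{P} with $f$ replaced by $\lambda f$ depends continuously on $\lambda>0$ and on $u_0$ (in the $H^2$ norm).
\end{corollary}

Next we consider the equation
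\begin{equation}\label{L}
u_t+\Delta^2u=-f(x,u)+h(x,t),\qquad\text{where }\ \Lambda^{-1}s^{-p}\le f(x,s)\le\Lambda s^{-p},
\end{equation}
$f$ is continuous and $h\in L^2$. By a solution of \eqref{L} we mean a positive continuous function such that $u_t$ and the space derivatives of order at most four belong to $L^2_{loc}$, and the equation holds a.e.

\begin{theorem}\label{thmLoc}
Let $n\in\{1,2\}$, $p\ge p_c$ and $q:=p/(p-1)$. Let $u$ be a solution of \eqref{L} in $Q:=B_1\times(-1,0)$ such that
\[
\|h\|_{L^2(Q)}+\|\Delta u\|_{L^{2q}(-1,0;L^2(B_1))}\le M.
\]
Then there exist $c,C>0$, depending only on $p,\Lambda,M$, such that
\begin{align}
|u(x,t)-u(x,s)|&\le C|t-s|^{1/(p+1)},\label{loc1}\\
u(y,t)&\le C\bigl(u(x,t)+|x-y|^{4/(p+1)}\bigr),\label{loc2}\\
u(x,t)&\ge c|t|^{1/(p+1)}\label{loc3}
\end{align}
for all $x,y\in B_{1/2}$ and $s,t\in(-1/2,0)$.
\end{theorem}

\begin{remark}
The constant in \eqref{loc3} cannot be independent of $M$. Indeed, the even solution of $u''''=-u^{-p}$ with $u(0)=\eps$ and $u''(0)=\eps^{-p}$ is convex and positive on $[-1,1]$ for every $\eps>0$.
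\end{remark}

\section{Examples}

\begin{example}
Let $n=2$ and $f(x,u)=\lambda(x)u^{-2}+au^{-3}+bu^{-4}$, where $0\le\lambda\in C^1(\overline\Omega)$, $a,b\ge0$ and $a+b>0$. By Theorem~\ref{thmRate}, every touchdown has the rate $(T-t)^{1/5}$ if $b>0$, and $(T-t)^{1/4}$ if $b=0$. The second case is the critical one.
\end{example}

\begin{example}
Let $n=1$ and $f(x,u)=\lambda(x)u^{-2}$, where $0<\lambda\in C^1(\overline\Omega)$. Then $u(x,t)$ is comparable to $(T-t)^{1/3}$ at each touchdown point $x$. This is the rate predicted in \cite{LL}.
\end{example}

\begin{example}\label{exRing}
Let $\Omega$ be the unit disk, let $f(x,u)=\lambda u^{-2}$ and let $u_0$ be radial. Set $\varrho:=|x|$ and $U:=\sqrt\varrho\,u$. Since $\sqrt\varrho\,\Delta u=U_{\varrho\varrho}+U/(4\varrho^2)$, for $\varrho\ge\eps/2$ we have
\[
U_t+U_{\varrho\varrho\varrho\varrho}=-\lambda\varrho^{3/2}U^{-2}+h,\qquad|h|\le C_\eps(|U|+|U_\varrho|+|U_{\varrho\varrho}|).
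\]
By Lemma~\ref{lemGlob} below, Theorem~\ref{thmLoc} with $n=1$ applies to $U$ after rescaling. The argument in Section~\ref{secRate} then gives \eqref{lower} and \eqref{twosided} for $|x|\ge\eps$, with constants depending also on $\eps$. Hence touchdown along a circle, which was observed in \cite{LL}, always has the rate $(T-t)^{1/3}$.
\end{example}

\section{Proof of Theorem~\ref{thmLoc}}\label{secLoc}

Set
\[
\alpha:=\frac4{p+1},\qquad\gamma:=4-n-2\alpha,\qquad\mu:=\frac{p-1}{p+1}=\frac1{2q-1}.
\]
Then $\gamma>-2$, and $\gamma\ge0$ if and only if $p\ge p_c$. We write $\|\cdot\|_S$ for the norm in $L^2(S)$, and
\[
v:=\Delta u,\qquad g:=h-u_t,\qquad[v]_{S,J}:=\Bigl(\frac1{|J|}\int_J\|v(t)\|_S^{2q}\,dt\Bigr)^{1/q}.
\]
For a.e.\ $t$, the function $u(\cdot,t)$ solves
\begin{equation}\label{ell}
\Delta^2u+f(x,u)=g.
\end{equation}
By rescaling with factor $r$ we mean replacing $u$ by $r^{-\alpha}u(x_0+rx,t_0+r^4t)$. This preserves the class of equations \eqref{L} and the constant $\Lambda$. It multiplies $\int v^2\,dx$, $\iint u_t^2\,dx\,dt$ and $\iint h^2\,dx\,dt$ by $r^\gamma$.

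We will use two elementary facts. If $K\ge2$ and $s\ge0$, then $s\log^2(2+\sqrt s)\le C(K+K^{1-q}s^q)\log^2K$, hence
\begin{equation}\label{jensen}
[v]_{S,J}\le K\quad\Rightarrow\quad\int_J\|v\|_S^2\log^2(2+\|v\|_S)\,dt\le C|J|K\log^2K.
\end{equation}
Next let $\omega\in(0,1)$, $A,B\ge0$, and let $a\ge0$ satisfy $\int_t^sa^2\le A+B|s|^{-\omega}$ for all $s\in(t,0)$. The Cauchy--Schwarz inequality on the intervals $(2^{-j}t,2^{-j-1}t)$ yields
\begin{equation}\label{dyadic}
\Bigl(\int_t^0a\Bigr)^2\le C_\omega|t|\,(A+B|t|^{-\omega}).
\end{equation}

The proof consists of five steps. In Steps~1--3 the constants depend only on $p$ and $\Lambda$ (and on $\Omega$, where it appears). All lemmas except Lemma~\ref{lemKey} hold for every $p>1$.

\medskip\noindent{\bf Step 1: Estimates at a fixed time.}
Recall that the Green representation formula gives
\begin{equation}\label{mean}
\Bigl|u(x)-\frac1{|B_\rho|}\int_{B_\rho(x)}u\Bigr|\le C\rho^{2-n/s}\|\Delta u\|_{L^s(B_\rho(x))},\qquad2\le s<\infty.
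\end{equation}

\begin{lemma}\label{lemEll}
Let $0<u\in H^4(B_2)$ solve \eqref{ell} with $f$ as in \eqref{L}, and set $X:=\|g\|_{B_2}+\|v\|_{B_2}$. Then
\begin{gather}
\|v\|_{W^{1,4/3}(B_1)}+\|v\|_{L^4(B_1)}\le CX,\label{ell1}\\
\|\nabla v\|_{B_1}^2\le C\|g\|_{B_2}^2+C\|v\|_{B_2}^2\log^2(2+\|v\|_{B_2}).\label{ell2}
\end{gather}
\end{lemma}

\begin{proof}
Since $f>0$, testing $\Delta v+f=g$ with a cut-off function gives $\int_{B_{7/4}}f\le CX$, hence $\|\Delta v\|_{L^1(B_{7/4})}\le CX$. As $n\le2$, the norms of $v$ in $W^{1,4/3}(B_{3/2})$ and in $L^s(B_{3/2})$, $s<\infty$, are bounded by $CX$ and $C_sX$, respectively. This proves \eqref{ell1}.

Fix $s\ge2$ such that $2-n/s>n/p$. Let $x\in B_{5/4}$ and $\rho\le1/4$. Since $\int_{B_\rho(x)}u^{-p}\le CX$, Jensen's inequality and \eqref{mean} imply
\[
u(x)\ge c(\rho^n/X)^{1/p}-CX\rho^{2-n/s}.
\]
Take $\rho:=(2+X)^{-C_1}$ with $C_1$ so large that the second term is at most half of the first. Then $f(x,u)\le CX\rho^{-n}$ in $B_{5/4}$. Split the Newtonian potential of $f\chi_{B_{5/4}}$ at distance $\rho$, using this bound in the near part and the $L^1$ bound in the far part. The potential is thus bounded by $CX\log(2+X)$ in $B_{5/4}$. The potential of $g\chi_{B_{5/4}}$ is bounded by $CX$ there, so interior estimates for harmonic functions give $|v|\le CX\log(2+X)$ in $B_{9/8}$. Consequently,
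\[
\|\nabla v\|_{B_1}^2\le C\int_{B_{9/8}}(v^2+|v||\Delta v|)\le CX^2\log(2+X).
\]
Rescale this estimate to balls of radius $r\le1/2$ centered in $B_1$, and sum over a covering of $B_1$ with bounded overlap. Since $r^{\gamma/2}\le1/r$, we obtain
\[
\|\nabla v\|_{B_1}^2\le C\bigl(r^2\|g\|_{B_2}^2+r^{-2}\|v\|_{B_2}^2\bigr)\log(2+X/r).
\]
The choice $r^{-2}=8\log(2+X)$ gives \eqref{ell2} with $\log^2(2+X)$ in the last term. This is sufficient if $\|g\|_{B_2}\le(2+\|v\|_{B_2})^2$. In the opposite case $\|v\|_{B_2}^2\log^2(2+X)\le C\|g\|_{B_2}^2$.
\end{proof}

The next lemma is a quantitative form of the nonexistence of entire positive steady states with growth $O(|x|^\alpha)$.

\begin{lemma}\label{lemLiou}
Given $C_0>0$, there exist $A\ge2$ and $c_0>0$ with the following property. If $\rho>0$ and $u$ solves \eqref{ell} in $B_{A\rho}$, with $f$ as in \eqref{L} and $0<u(x)\le C_0(\rho+|x|)^\alpha$, then
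$\|g\|^2_{B_{A\rho}}\ge c_0\rho^{-4-\gamma}$.
\end{lemma}

\begin{proof}
By rescaling we may assume $\rho=1$, so that $\int_{B_1}f\ge c_1(C_0)>0$. Test \eqref{ell} with $\psi(x/A)$, where $0\le\psi\in C_c^\infty(B_1)$ and $\psi=1$ in $B_{1/2}$. This gives
$c_1\le CC_0A^{\alpha+n-4}+CA^{n/2}\|g\|_{B_A}$.
Since $\alpha+n<4$, it suffices to take $A$ large.
\end{proof}

\noindent{\bf Step 2: Local energy estimates.}
For later use we treat two situations together. Either $D_r=B_r$ with $r\le1$, or $D_r=\Omega_r:=\{x\in\Omega:d(x)<r\}$ with $r$ small. In the second case we assume that $u$ has the regularity and satisfies the boundary conditions of a solution of \eqref{P}. Fix a smooth $\eta$ with values in $[0,1]$ such that $\eta=1$ in $D_{r/2}$, $\eta=0$ outside $D_{3r/4}$ and $r|\nabla\eta|+r^2|\nabla^2\eta|\le C$. Set
\[
\phi:=\eta^6,\qquad E_\phi(t):=\int\phi\Bigl(\frac12v^2-F(x,u)\Bigr)dx,
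\]
where now $F(x,s)=\int_s^\infty f(x,\xi)\,d\xi$ with $f$ from \eqref{L}. Thus $0<F\le Cs^{1-p}\le Cf^{1/q}$.

\begin{lemma}\label{lemEn}
If $u$ solves \eqref{L} in $D_r\times J$, then for a.e.\ $t\in J$,
\[
E_\phi'+\frac12\int\phi u_t^2\le C\|h\|^2_{D_r}+Cr^{-4}\|v\|_{D_r}^2\log^2\frac{2+\|v\|_{D_r}}r.
\]
\end{lemma}

\begin{proof}
Mollifying in time and integrating by parts, we see that $E_\phi$ is locally absolutely continuous and
\[
E_\phi'=\int\phi u_t(h-u_t)+\int u_t(2\nabla\phi\cdot\nabla v+v\Delta\phi).
\]
There are no boundary terms, because $u_t=v\,\partial_\nu u_t=0$ on $\partial\Omega$. With $S:=\{\nabla\eta\ne0\}$, Young's inequality gives
\begin{equation}\label{en1}
E_\phi'+\frac34\int\phi u_t^2\le C\|h\|_{D_r}^2+Cr^{-4}\|v\|_{D_r}^2+Cr^{-2}\int_S\eta^4|\nabla v|^2.
\end{equation}
Let $\eps>0$ be small. By Vitali's lemma we can cover $S$ by balls $B^j=B_{\rho_j}(x_j)$, where $x_j\in S$, $\rho_j=\eps r\eta_j$ and $\eta_j:=\eta(x_j)$, so that the doubled balls $2B^j$ have overlap bounded independently of $\eps$. These balls are compactly contained in $D_r$, and $\eta_j/2\le\eta\le2\eta_j$ on $2B^j$. Rescaling \eqref{ell2} we obtain
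\[
r^{-2}\int_{B^j}\eta^4|\nabla v|^2\le C\eps^2\int_{2B^j}\phi g^2+C\eps^{-2}r^{-4}\|v\|^2_{2B^j}\,\eta_j^2\log^2\frac{2+\|v\|_{D_r}}{\eps r\eta_j}.
\]
The numbers $\eta_j^2\log^2\eta_j$ are bounded and $g^2\le2u_t^2+2h^2$. Hence the assertion follows from \eqref{en1} by summing over $j$ and fixing $\eps$ small enough.
\end{proof}

\begin{lemma}\label{lemStep}
Let $-1\le t_*<0$ and $L\ge1$. Let $u$ solve \eqref{L} in $B_1\times[t_*,0)$, and assume
\[
\|v(t_*)\|_{B_1}^2+\int_{t_*}^0H\,dt\le L,\qquad\text{where }\ H:=\|h\|_{B_1}^2+\|v\|_{B_1}^2\log^2(2+\|v\|_{B_1}).
\]
Then, for all $t\in(t_*,0)$,
\begin{equation}\label{step}
\int_{t_*}^t\|u_t\|^2_{B_{1/2}}+\frac1{|t|}\Bigl(\int_t^0\|u_t\|_{B_{1/2}}\Bigr)^2+[v]_{B_{1/2},(t,0)}\le C(L+|t|^{-\mu}).
\end{equation}
\end{lemma}

\begin{proof}
Take $r=1$ and set $\Gamma(t):=\int\phi F(x,u)$. Then
\[
\Gamma^q\le C\int\phi f=C\int(\phi g-v\Delta\phi),\qquad\text{hence}\quad\Gamma^{2q}\le C\int\phi u_t^2+CH.
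\]
If $C_2$ is large enough, Lemma~\ref{lemEn} shows that $Y(t):=-E_\phi(t)-C_2\int_t^0H$ satisfies
\[
Y'\ge c\Bigl(\int\phi u_t^2+\Gamma^{2q}\Bigr),\qquad Y\le\Gamma-\frac12\int\phi v^2,\qquad Y(t_*)\ge-CL.
\]
In particular $Y'\ge cY_+^{2q}$. Since $Y$ is finite on $[t_*,0)$, this forces $Y(t)\le C|t|^{-\mu}$. Therefore
\[
\int_{t_*}^t\Bigl(\int\phi u_t^2+\Gamma^{2q}\Bigr)\le C(L+|t|^{-\mu}).
\]
Together with \eqref{dyadic}, this bounds the first two terms in \eqref{step}. Using \eqref{dyadic} for $\Gamma^q$ and Young's inequality, we also get
\[
\Bigl(\frac1{|t|}\int_t^0\Gamma^q\Bigr)^{1/q}\le C|t|^{-1/(2q)}(L+|t|^{-\mu})^{1/(2q)}\le C(L+|t|^{-\mu}).
\]
Finally, $Y(t)\ge Y(t_*)$ implies $\int\phi v^2\le2\Gamma+CL$, which bounds the third term.
\end{proof}

\noindent{\bf Step 3: Passage to smaller scales.}
Given a large number $K$, let $l$ be the least integer with $16^l\ge\log^3K$, and set
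\[
\sigma:=16^{-l},\qquad\cA(r):=r^\gamma[v]_{B_r,(-\sigma r^4,0)}.
\]
Rescaling with factor $r$ transforms $\cA(r)$ into $\cA(1)$.

\begin{lemma}\label{lemKey}
Let $p\ge p_c$. There exist $K_0$ and $C$, depending only on $p,\Lambda$, with the following property. If $K\ge K_0$, $u$ solves \eqref{L} in $B_1\times(-\sigma,0)$, $\iint h^2\le\sqrt K$ and $\cA(1)\le K$, then $\cA(r)\le CK$ for all $r\in(0,1]$.
\end{lemma}

\begin{proof}
We will find $\theta\in(0,1/2]$ such that $\cA(\theta)\le K$ and $\cA(r)\le CK$ for $r\in[\theta,1]$. Since $\gamma\ge0$, the solution rescaled with factor $\theta$ then satisfies the assumptions again, and the lemma follows by induction. Below, $o(1)$ denotes a quantity which depends only on $K,p,\Lambda$ and tends to zero as $K\to\infty$.

Choose $t_*\in(-\sigma,-\sigma/2)$ with $\|v(t_*)\|_{B_1}^2\le2K$. By \eqref{jensen}, Lemma~\ref{lemStep} applies with $L=CK$. Hence
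\begin{equation}\label{key1}
\int_{-\sigma/2}^{-1/K}\|u_t\|^2_{B_{1/2}}\le CK,\qquad[v]_{B_{1/2},(t,0)}\le CK\quad\text{for }\ \frac1K\le-t\le\frac\sigma2.
\end{equation}
The second estimate (or the assumption $\cA(1)\le K$, if $r\ge1/2$) gives
\begin{equation}\label{key2}
\cA(r)\le CK\qquad\text{whenever }\ r\le1\ \text{ and }\ \sigma r^4\ge1/K.
\end{equation}

Set $r_j:=2^{-j}$ and $j_*:=\lfloor\log_{16}K\rfloor-1$. The intervals $(-r_j^4,-r_{j+1}^4)$, $l<j\le j_*$, are disjoint and lie in $(-\sigma/2,-1/K)$. Since $l\le C\log\log K$, they contain at least $c\,l^{-1}\log K$ disjoint strings of $2l+1$ consecutive intervals. Therefore there exists $k$ with $l<k\le j_*-2l$ such that
\begin{equation}\label{key3}
\int_{-r_k^4}^{-r_{k+2l+1}^4}\|u_t\|_{B_{1/2}}^2\le\eps K,\qquad\text{where }\ \eps:=\frac{Cl}{\log K}.
\end{equation}
For $k\le j\le k+2l$ we use \eqref{key1} to choose $t_j\in(-r_j^4,-r_j^4/2)$ such that \eqref{ell} holds at $t=t_j$ and
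\begin{equation}\label{key4}
r_j^2\|g(t_j)\|_{B_{1/2}}+\|v(t_j)\|_{B_{1/2}}\le C\sqrt K.
\end{equation}

We show that $v$ changes little along these times. Convolution with a mollifier at scale $\zeta\in(0,1/2)$ yields, for $n\le2$, the interpolation inequality
\[
\|\Delta w\|_{B_{1/2}}\le C\zeta^{1/2}\|\Delta w\|_{W^{1,4/3}(B_1)}+C\zeta^{-2}\|w\|_{B_1}.
\]
Let $k\le j<k+2l$ and $w:=u(t_{j+1})-u(t_j)$. For $x\in B_{1/4}$, the rescaled forms of this inequality and of \eqref{ell1} give
\[
\|\Delta w\|_{B_{r_j/2}(x)}\le C\zeta^{1/2}\sum_{i=j}^{j+1}\Bigl(r_j^2\|g(t_i)\|_{B_{2r_j}(x)}+\|v(t_i)\|_{B_{2r_j}(x)}\Bigr)+\frac{C\|w\|_{B_{r_j}(x)}}{\zeta^2r_j^2}.
\]
We square and sum over a covering of $B_{1/4}$ with bounded overlap. By \eqref{key3} we have $\|w\|_{B_{1/2}}\le r_j^2\sqrt{\eps K}$. Using \eqref{key4} and taking $\zeta:=\eps^{1/5}$, we obtain
\[
\|v(t_{j+1})-v(t_j)\|_{B_{1/4}}\le C\eps^{1/10}\sqrt K.
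\]

Set $\rho:=r_{k+l}$. H\"older's inequality, the $L^4$ estimate in \eqref{ell1} rescaled to $B_{r_k}$, and \eqref{key4} imply $\|v(t_k)\|_{B_\rho}\le C(\rho/r_k)^{n/4}\sqrt K$. Adding the $2l$ increments, we arrive at
\[
\|v(t_{k+2l})\|_{B_\rho}\le C\bigl(2^{-l/4}+l\eps^{1/10}\bigr)\sqrt K=o(1)\sqrt K.
\]
Notice that $t_{k+2l}\in(-\sigma\rho^4,-\sigma\rho^4/2)$ and $\sigma(\rho/2)^4=r_{k+2l+1}^4\ge1/K$. In particular, $\cA(\rho)\le CK$ by \eqref{key2}. Now rescale with factor $\rho$ and apply Lemma~\ref{lemStep} with $t_*:=t_{k+2l}/\rho^4$. In view of $\rho^\gamma\le1$ and \eqref{jensen}, we may take
\[
L=o(1)K+\sqrt K+C\sigma K\log^2K=o(1)K.
\]
Estimate \eqref{step} with $t=-\sigma/16$ gives $\cA(\rho/2)\le o(1)K+C\sigma^{-\mu}\le K$ if $K_0$ is large. By \eqref{key2}, $\theta:=\rho/2$ has the required properties.
\end{proof}

\noindent{\bf Step 4: Proof of \eqref{loc1} and \eqref{loc2}.}
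Let $u_r(x,t)$ denote the mean value of $u(\cdot,t)$ over $B_r(x)$.

\begin{lemma}\label{lemPt}
Let $\beta,\sigma,N,r_0>0$ and $J_r:=[t_0-\sigma r^4,t_0]$. Assume that $u$ is continuous at $(x_0,t_0)$ and
\[
\int_{J_r}\|u_t\|_{B_r(x_0)}\,dt+r^2[v]^{1/2}_{B_r(x_0),J_r}\le Nr^{\beta+n/2}\qquad\text{for all }r\le r_0.
\]
Then $|u(x_0,t_0)-u_r(x_0,t)|\le C_\beta Nr^\beta$ for all $r\le r_0$ and $t\in J_r$.
\end{lemma}

\begin{proof}
Both $u_r(x_0,\cdot)$ and $u_{r/2}(x_0,\cdot)$ have oscillation at most $CNr^\beta$ on $J_r$. By \eqref{mean} with $s=2$, they differ by at most $CNr^\beta$ at some point of $J_r$, hence also at $t_0$. It remains to sum over the radii $2^{-j}r$.
\end{proof}

Let $u$ be as in Theorem~\ref{thmLoc}, and let $(x_0,t_0)\in Q':=B_{3/4}\times(-3/4,0)$. Consider the quantity $\cA$ centered at $(x_0,t_0)$. We have $\cA(1/4)\le CM^2\log^3K$ and $\iint h^2\le M^2$. Hence we can fix $K=K(p,\Lambda,M)$ so that Lemma~\ref{lemKey} applies after rescaling with factor $1/4$. This also fixes $\sigma$, and from now on the constants may depend on $M$. We obtain
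\begin{equation}\label{morrey}
r^\gamma[v]_{B_r(x_0),(t_0-\sigma r^4,t_0)}\le C,\qquad(x_0,t_0)\in Q',\quad r\le1/4.
\end{equation}
By \eqref{morrey} and \eqref{jensen}, Lemma~\ref{lemStep} applies, with $L=C$ and some $t_*\in(-\sigma,-\sigma/2)$, to each rescaling of $u$ with center in $Q'$ and factor at most $1/4$. Using the factor $2r$ and $t=-\sigma/16$, we see that the assumption of Lemma~\ref{lemPt} holds with $\beta=\alpha$, $r_0=1/8$ and $N=C$. Thus
\begin{equation}\label{pt}
|u(x,t)-u_r(x,s)|\le Cr^\alpha,\qquad(x,t)\in Q',\quad r\le1/8,\quad0\le t-s\le\sigma r^4.
\end{equation}
Comparing both $u(x,t)$ and $u(x,s)$ with $u_r(x,s)$, where $\sigma r^4=t-s$, we get \eqref{loc1} in $Q'$ for small $|t-s|$. If $|x-y|=r\le1/16$, then $u_r(y,t)\le2^nu_{2r}(x,t)$ because $u>0$, and \eqref{pt} gives \eqref{loc2}. Repeating these estimates a bounded number of times, we obtain \eqref{loc1} and \eqref{loc2} in the whole of $Q'$.

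\medskip\noindent{\bf Step 5: Proof of \eqref{loc3}.}
Let $x_0\in B_{1/2}$, $t_0\in(-1/2,0)$, $m:=u(x_0,t_0)$ and $r:=|t_0|^{1/4}/4$. Apply Lemma~\ref{lemStep} with $t=-\sigma/4$ to the rescaling with center $(x_0,t_0+\sigma r^4/4)\in Q'$ and factor $r$. This yields
\begin{equation}\label{diss}
\int_{t_0-\sigma r^4/4}^{t_0}\|g\|^2_{B_{r/2}(x_0)}\,dt\le Cr^{-\gamma}.
\end{equation}
For $t\le t_0$ set $\rho(t):=(m^{p+1}+t_0-t)^{1/4}$. By Step~4,
\[
u(x,t)\le C_0(\rho(t)+|x-x_0|)^\alpha\qquad\text{for }(x,t)\in Q',\ t\le t_0.
\]
Let $A,c_0$ be given by Lemma~\ref{lemLiou}, and set $a:=\min(\sigma/4,(2A)^{-4}/2)$. If $m^{p+1}\ge ar^4$, there is nothing to prove. Otherwise $A\rho(t)\le r/2$ for $t\in(t_0-ar^4,t_0)$. Then \eqref{diss}, Lemma~\ref{lemLiou} and $\gamma\ge0$ give
\[
C\ge c_0r^\gamma\int_{t_0-ar^4}^{t_0}\rho(t)^{-4-\gamma}\,dt\ge c_0\int_{t_0-ar^4}^{t_0}\rho(t)^{-4}\,dt\ge c_0\log\frac{ar^4}{m^{p+1}}.
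\]
Hence $m^{p+1}\ge c|t_0|$, and the proof is complete.\qed

\section{Proof of Theorem~\ref{thmAll}}

In this section $p>1$ is arbitrary, $u$ solves \eqref{P}, $v:=\Delta u$ and $w:=u-1$.

\medskip\noindent{\bf Step 1: Global integral estimates.}

\begin{lemma}\label{lemGlob}
For every $t_0\in(0,T)$,
\[
\|w(t_0)\|_\Omega+\int_{\max(0,t_0-1)}^{t_0}\bigl(\|u_t\|_\Omega+\|v\|_\Omega^{2q}\bigr)dt\le C.
\]
\end{lemma}

\begin{proof}
All norms are taken over $\Omega$. Set $\Gamma(t):=\int_\Omega F(x,u)$. Since $E(0)\le C$, we have
\begin{equation}\label{glob1}
\frac12\|v(t)\|^2+\frac\tau2\|\nabla u(t)\|^2+\int_0^t\|u_t\|^2\le C+\Gamma(t).
\end{equation}
Multiplying the equation by $w$, we get $\int f(x,u)(1-u)=\int wu_t+\|v\|^2+\tau\|\nabla u\|^2$. By \eqref{F}, $f(x,s)(1-s)\ge cF(x,s)^q-C$ for all $s>0$. Using \eqref{glob1} and $q>1$, we obtain
\begin{equation}\label{glob2}
c\,\Gamma^q\le C+\int_\Omega wu_t.
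\end{equation}
Since $\|w\|\le C\|v\|\le C(1+\Gamma)^{1/2}$, this implies $\Gamma^{2q-1}\le C(1+\|u_t\|^2)$. As $-E\le\Gamma$, it follows that $(-E)'\ge c(-E)_+^{2q-1}-C$. Hence $-E(t)\le C$, and so $\int_0^t\|u_t\|^2\le C$, whenever $t+1\le T$.

If $t_0>3$, we can therefore choose $s\in(t_0-3,t_0-2)$ with $\|u_t(s)\|\le C$, hence $\Gamma(s)\le C$. If $t_0\le3$, set $s:=0$. In both cases $\|w(s)\|\le C$. Let $W:=1+\max_{[s,t_0]}\|w\|$. Integration of \eqref{glob2} gives $\int_s^{t_0}\Gamma^q\le CW^2$. By \eqref{glob1},
\[
\int_s^t\|u_t\|^2\le C+\inf_{(t,t_0)}\Gamma\le C+CW^{2/q}(t_0-t)^{-1/q},\qquad s<t<t_0.
\]
Now \eqref{dyadic} yields $\int_s^{t_0}\|u_t\|\le CW^{1/q}$. Thus $W\le C+CW^{1/q}$, so $W\le C$. The estimate of $v$ follows from \eqref{glob1}.
\end{proof}

Set $\hat f(x,s):=\min(f(x,s),2\Lambda s^{-p})$. Then $0\le f-\hat f\le2\Lambda$, and $u$ solves \eqref{L} with $\hat f,2\Lambda$ in place of $f,\Lambda$ and with $h:=\tau v-(f-\hat f)(x,u)$. By Lemma~\ref{lemGlob},
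\begin{equation}\label{hbound}
\int_J\|h\|_\Omega^2\,dt\le C\qquad\text{for every interval }J\subset(0,T)\text{ with }|J|\le1.
\end{equation}

Fix $t_0\in[\delta,T)$. For small $r$ and $S\subset\Omega$ set $J_r:=[t_0-r^4,t_0]$ and
\[
\cQ(S,r):=1+\frac1{r^4}\Bigl(\int_{J_r}\|u_t\|_S\Bigr)^2+[v]_{S,J_r},\qquad
\cB(r):=\cQ(\Omega_r,r)+\frac1{r^4}\sup_{J_r}\|w\|^2_{\Omega_r}.
\]
Both quantities are bounded by $Cr^{-4}$, due to Lemma~\ref{lemGlob}. Below, $r\le r_0$ and $R:=r^{1-\kappa}$, where $r_0>0$ is small and independent of $t_0$. In particular, $(2R)^4<\delta$ and $r\le R/8$.

\medskip\noindent{\bf Step 2: Estimate near the boundary.}
We claim that
\begin{equation}\label{collar}
\cB(r)\le Cr^{-3/2}.
\end{equation}
Write $\cB:=\cB(R)$ and $L:=\cB\log^2(1/r)$. Let $\eta,\phi$ be the cut-off functions for $D_R=\Omega_R$. Choose $t_*\in(t_0-R^4,t_0-R^4/2)$ with $\|v(t_*)\|^2_{\Omega_R}\le2\cB$. Lemma~\ref{lemEn}, \eqref{jensen}, \eqref{hbound} and $\cB\le CR^{-4}$ give, for $t\in(t_*,t_0)$,
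\begin{equation}\label{col1}
\|v(t)\|^2_{\Omega_{R/2}}+\int_{t_*}^t\|u_t\|^2_{\Omega_{R/2}}\le CL+CG(t),\qquad G(t):=\int_{\{u<1/2\}}\phi u^{1-p}.
\end{equation}
To estimate $G$, multiply the equation by $\phi w$:
\[
\int\phi\hat f(x,u)(1-u)=\frac12\frac d{dt}\int\phi w^2+\int v\,\Delta(\phi w)-\int\phi hw.
\]
We have $\hat f(x,s)(1-s)\ge cs^{-p}-C$. Integration by parts gives $\|\eta\nabla w\|_{\Omega_R}\le C(R\|v\|_{\Omega_R}+R^{-1}\|w\|_{\Omega_R})$, hence $\|\Delta(\phi w)\|_{\Omega_R}\le C(\|v\|_{\Omega_R}+R^{-2}\|w\|_{\Omega_R})$. Consequently,
\[
\int_{J_R}\int\phi u^{-p}\le CR^4\cB.
\]
For $t\in J_R$, the set $\{u<1/2\}\cap\Omega_R$ has measure at most $4\|w\|^2_{\Omega_R}\le4R^4\cB$. H\"older's inequality thus gives $\|G\|_{L^q(J_R)}\le CR^4\cB$. Since $R\le r^{1/q}$, we deduce
\[
\Bigl(\frac1\ell\int_{t_0-\ell}^{t_0}G^q\Bigr)^{1/q}\le C(r^4/\ell)^{1/q}\cB,\qquad0<\ell\le r^4.
\]
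By \eqref{col1}, it follows that $[v]_{\Omega_{R/2},J_r}\le CL$ and $\int_{t_*}^{t_0-\ell}\|u_t\|_{\Omega_{R/2}}^2\le CL(r^4/\ell)^{1/q}$. In view of \eqref{dyadic},
\begin{equation}\label{col2}
\cQ(\Omega_{R/2},r)\le CL.
\end{equation}

Choose $s\in J_r$ with $\|v(s)\|_{\Omega_{R/2}}^2\le CL$. Since $w=0$ on $\partial\Omega$, the $H^2$ estimate for the Dirichlet Laplacian, applied to $w$ times a cut-off function, gives
\[
\|\nabla^2w(s)\|_{\Omega_{R/4}}^2+R^{-2}\|\nabla w(s)\|^2_{\Omega_{R/4}}\le CL.
\]
Integrating along the normals to $\partial\Omega$, we obtain
\[
\|w(s)\|^2_{\Omega_r}\le Cr^2\|\nabla w(s)\|^2_{\Omega_r}\le Cr^3\bigl(R^{-1}\|\nabla w(s)\|^2_{\Omega_{R/4}}+R\|\nabla^2w(s)\|^2_{\Omega_{R/4}}\bigr)\le Cr^3RL.
\]
By \eqref{col2}, the bound $\|w\|_{\Omega_r}^2\le Cr^3RL$ holds on the whole of $J_r$. Hence, if $r_0$ is small enough,
\[
\cB(r)\le C(R/r)\log^2(1/r)\,\cB(R)\le(R/r)^{3/2}\cB(R).
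\]
Iterating the map $r\mapsto r^{1-\kappa}$ until the radius exceeds $r_0$, we obtain \eqref{collar}. This estimate is trivially true also for $r_0\le r\le2r_0^{1-\kappa}$.

\medskip\noindent{\bf Step 3: Interior estimate and conclusion.}
Fix $x_0\in\Omega$. Set $b:=4-n-2\kappa$ and $\cC(r):=\cQ(B_r(x_0),r)$. We claim that
\begin{equation}\label{int}
\cC(r)\le Cr^{-b}\qquad\text{for }r\le\min(d(x_0),r_0).
\end{equation}
The choice of $\kappa$ ensures $4\kappa+3/2\le b$ and $\gamma+n\kappa\le b$.

If $R>d(x_0)$, then $B_r(x_0)\subset\Omega_{2R}$, and \eqref{collar} gives $\cC(r)\le(2R/r)^4\cB(2R)\le Cr^{-b}$.

If $R\le d(x_0)$, we rescale with center $(x_0,t_0)$ and factor $R$. By \eqref{jensen} and \eqref{hbound}, Lemma~\ref{lemStep} applies with some $t_*\in(-1,-1/2)$ and $L=C(1+R^\gamma\cC(R))\log^2(1/r)$. Taking $t=-(r/R)^4$ and using $4\mu=\gamma+n$, we obtain
\[
\cC(r)\le C\log^2(1/r)\,\cC(R)+Cr^{-\gamma-n\kappa}.
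\]
Hence $r^b\cC(r)\le\frac12R^b\cC(R)+C$ if $r_0$ is small. We iterate until the first case occurs or the radius exceeds $r_0$, and \eqref{int} follows.

By \eqref{int} and Lemma~\ref{lemPt} with $\sigma=1$ and $\beta=\kappa$,
\begin{equation}\label{pt2}
|u(x_0,t_0)-u_r(x_0,t)|\le Cr^\kappa,\qquad r\le\min(d(x_0),r_0),\quad t\in J_r.
\end{equation}
Take $r=\min(d(x_0),r_0)$. If $r=d(x_0)$, then \eqref{collar} gives
\[
|u_r(x_0,t_0)-1|\le Cr^{2-n/2}\cB(2r)^{1/2}\le Cr^{1/4}.
\]
If $r=r_0$, then $u_r(x_0,t_0)\le C$ by Lemma~\ref{lemGlob}. This proves the first estimate in \eqref{holder}. The second follows from \eqref{pt2}, applied at both times, if $|t-s|^{1/4}\le\min(d(x),r_0)$, and from the first one otherwise.

If $T<\infty$, then \eqref{holder} shows that $u(\cdot,t)$ converges uniformly as $t\to T$ to a function equal to $1$ on $\partial\Omega$. This function vanishes somewhere, due to \eqref{liminf}.\qed

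\section{Proof of Theorem~\ref{thmRate} and Corollary~\ref{cor}}\label{secRate}

\begin{proof}[Proof of Theorem~\ref{thmRate}]
Theorem~\ref{thmAll} gives the upper bound in \eqref{lower} and the qualitative assertions in (ii). It also provides $r\in(0,1)$, with $r^4<\delta$ and depending only on the admissible parameters, such that $u\ge1/2$ in $\overline{\Omega_r}\times[\delta,T)$. Estimates \eqref{lower} and \eqref{twosided} are obvious for $x\in\overline{\Omega_r}$.

Let $d(x_0)\ge r$, $t\in[\delta,T)$ and $t_1:=\min(T,t+r^4/4)$. By Lemma~\ref{lemGlob} and \eqref{hbound}, the rescaling of $u$ with center $(x_0,t_1)$ and factor $r$ satisfies the assumptions of Theorem~\ref{thmLoc}, with a bound independent of $x_0$ and $t$. Hence \eqref{loc3} gives $u(x_0,t)\ge c(t_1-t)^{1/(p+1)}$, which proves \eqref{lower}.

Let $T<\infty$. Then
\[
|u(x_0,t)-u(x_0,T)|\le C(T-t)^{1/(p+1)}.
\]
This follows from \eqref{loc1} if $t_1=T$, and from the boundedness of $u$ otherwise. Together with \eqref{lower}, it implies \eqref{twosided}. Finally, let $x_0\in\Sigma$. Then \eqref{loc2} gives $u(x,T)\le C|x-x_0|^\alpha$ for $|x-x_0|<r/2$. For the remaining $x$ this inequality is true because $u$ is bounded.
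\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) Let $x_0\in\Sigma$ and $\rho:=(T-t)^{1/4}$. By Theorem~\ref{thmRate}(ii), $u(x,t)\le C_0(\rho+|x-x_0|)^\alpha$ for $t$ close to $T$. Lemma~\ref{lemLiou} gives $\|h-u_t\|_\Omega^2\ge c_0(T-t)^{-1-\gamma/4}$ for such $t$. Since $\gamma\ge0$, estimate \eqref{hbound} shows that $\int_0^T\|u_t\|_\Omega^2\,dt=\infty$.

(ii) Let $(\lambda_k,u_{0,k})\to(\lambda,u_0)$, and denote the corresponding solutions and existence times by $u_k,T_k$ and $u,T$. By continuous dependence, $\liminf T_k\ge T$ and $u_k\to u$ locally uniformly in $\overline\Omega\times[0,T)$. Assume that $T<\infty$ and that $T_k\ge T+\eps$ along a subsequence, for some $\eps>0$. The constant in \eqref{lower} can be chosen independently of $k$, so $u_k\ge c>0$ in $\overline\Omega\times[T/2,T]$. Thus $u\ge c$ in $\overline\Omega\times[T/2,T)$, which contradicts \eqref{liminf}.
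\end{proof}

\end{document}
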